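\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\sD{\mathsf D}
\def\f{\mathbf f}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Reactive--diffusive boundary conditions]
{Heat equation with reactive--diffusive dynamical boundary conditions: Lipschitz domains and sharp growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation in a bounded domain of $\R^N$ with the boundary condition $u_t=ku_\nu+l\Delta_\Gamma u$, where $l>0$ and $k$ has arbitrary sign. V\'azquez and Vitillaro proved well--posedness in the energy space for smooth domains. We show that on every Lipschitz domain, also with measurable diffusion coefficients, the problem generates an analytic semigroup of angle $\pi/2$ in the energy space, in $L^p$ for $1\le p<\infty$ and in $C(\overline\Omega)$, with Gaussian bounds. The Lipschitz condition cannot be replaced by any weaker modulus of continuity. For $k>0$ and $C^1$ domains the growth rate is asymptotic to $k^2/(4l)$ as $l\to0^+$. For smooth domains we find the next term, and the asymptotically optimal exponent in the energy estimate.
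\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\noindent The subject of this paper is the evolution problem
\begin{equation}\label{P}
\begin{cases} u_t-Lu=0 &\text{in $(0,\infty)\times\Omega$,}\\
u_t=ku_\nu+lL_\Gamma u\qquad &\text{on $(0,\infty)\times\Gamma$,}\\
u(0)=u_0 &\text{on $\overline\Omega$.}
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain with boundary $\Gamma$, and $l>0$. The operators are $L=\dive(a\nabla)$ and $L_\Gamma=\dive_\Gamma(b\nabla_\Gamma)$, where the matrices $a(x)$, $b(x)$ are real, symmetric, measurable, bounded and uniformly positive definite. By $u_\nu$ we denote the outward conormal derivative. On $k:\Gamma\to\C$ we assume one of the following:
\begin{itemize}
\item[(K1)] $k$ is Lipschitz continuous;
\item[(K2)] $k\in L^\infty(\Gamma)$ and $L=\Delta$.
\end{itemize}
By the \emph{model case} we mean that $L=\Delta$, $L_\Gamma=\Delta_\Gamma$ and $k$ is a positive constant.

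When $k<0$ the interaction is dissipative and the problem is governed by a Dirichlet form; see \cite{FGGOR} for smooth domains and \cite{Wa} for Lipschitz ones. When $k>0$ the natural form is indefinite and the maximum principle is lost. For $l=0$ the problem is then ill--posed \cite{VV08}. After treating the Laplace equation in \cite{VV09} (see also \cite{GM}), V\'azquez and Vitillaro proved in \cite[Theorem~1]{VV} that boundary diffusion restores well--posedness. They showed that, in the model case and for $\Gamma$ of class $C^\infty$, Problem \eqref{P} generates an analytic semigroup $S$ in
$$H=\{u\in H^1(\Omega):u_{|\Gamma}\in H^1(\Gamma)\},\qquad
\|u\|_H^2=\int_\Omega|\nabla u|^2+\int_\Gamma(|\nabla_\Gamma u|^2+|u|^2),$$
and that
\begin{equation}\label{qc}
\|S(t)u_0\|_H\le e^{\lambda_0t}\|u_0\|_H\qquad\text{for all $t\ge0$, $u_0\in H$.}
\end{equation}
Their value of $\lambda_0$ is at least of order $l^{-3}$ for small $l$. They also showed that $\lambda_0$ must diverge as $l\to0^+$, without a rate.

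More is known for smooth domains. Maximal regularity and analyticity in $L^p$, $1<p<\infty$, were obtained by Goldstein, Goldstein, Guidetti and Romanelli \cite{GGGR}; see also the general theory of Denk, Pr\"uss and Zacher \cite{DPZ}. Continuous data are covered by the perturbation theory of Binz and Engel \cite{BE}; see also \cite{Bi}. These methods treat the flux as a lower order term, so its sign is irrelevant. They rely, however, on $W^{2,p}$ estimates, which fail at a reentrant corner and for discontinuous coefficients.

We ask how much regularity the reactive problem really needs, and how fast its solutions really grow. Set $X^p=L^p(\Omega)\times L^p(\Gamma)=L^p(\overline\Omega,dx+d\sigma)$, where $\sigma$ is the surface measure, and regard $H$ and $C(\overline\Omega)$ as subspaces of $X^2$. We read \eqref{P} as $u'=Au$, where
\begin{gather*}
Au=(Lu,\ ku_\nu+lL_\Gamma u),\\
D(A)=\{u\in H: Lu\in L^2(\Omega),\ ku_\nu+lL_\Gamma u\in L^2(\Gamma)\}.
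\end{gather*}
The two boundary terms are defined separately in $H^{-1}(\Gamma)$; see Section~\ref{s2}.

\begin{thm}\label{t1}
Let $\Omega$ be a bounded Lipschitz domain and let {\rm(K1)} or {\rm(K2)} hold.
\begin{itemize}
\item[(i)] $A$ generates a semigroup $S$ in $X^2$, which induces a strongly continuous analytic semigroup of angle $\pi/2$ in each of the spaces
$$Y=H,\qquad Y=X^p\quad(1\le p<\infty),\qquad Y=C(\overline\Omega).$$
For $u_0\in Y$, $u=S(\cdot)u_0$ is the only solution of \eqref{P} in $C([0,\infty);Y)\cap C^1((0,\infty);X^2)$, and $u\in C^\infty((0,\infty);H\cap C(\overline\Omega))$.
\item[(ii)] For every $\vartheta<\pi/2$ there are $C,c>0$ such that, for $|\arg z|\le\vartheta$, $S(z)$ has a kernel with respect to $dx+d\sigma$ satisfying a.e.
\begin{equation}\label{gauss}
|K_z(x,y)|\le C|z|^{-d/2}\exp\big(C|z|-c|x-y|^2/|z|\big).
\end{equation}
Here $d=N$ if $x,y\in\Omega$, and $d=N-1$ if $x\in\Gamma$ or $y\in\Gamma$.
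\item[(iii)] $A$ has maximal $L^q$--regularity in $X^p$ on bounded time intervals, for $1<p,q<\infty$.
\item[(iv)] If $L=\Delta$ and $L_\Gamma=\Delta_\Gamma$, then \eqref{qc} holds for some $\lambda_0$.
\item[(v)] If $\Gamma$ is $C^1$, $a$ and $b$ are uniformly continuous and {\rm(K1)} holds, then {\rm(i)} also holds for
$Y=H^{1,p}:=\{u\in W^{1,p}(\Omega):u_{|\Gamma}\in W^{1,p}(\Gamma)\}$, $1<p<\infty$.
\end{itemize}
\end{thm}

Variable coefficients and the spaces $H^{1,p}$ are the second and third open problems of \cite[Section~6]{VV}.

We turn to the growth rate $\omega(l)=\lim_{t\to\infty}t^{-1}\log\|S(t)\|$. It is the same in all the spaces in (i), because $S(1)$ maps each of them into all the others. Let $\lambda_0(l)$ be the least constant for which \eqref{qc} holds.

\begin{thm}\label{t2}
In the model case the following statements hold as $l\to0^+$.
\begin{itemize}
\item[(i)] If $\Gamma$ is Lipschitz, then $k^2/4\le\liminf l\omega(l)\le\limsup l\omega(l)\le C(\Omega)k^2$. If $\Gamma$ is $C^1$, then $l\omega(l)\to k^2/4$.
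\item[(ii)] Let $\Gamma$ be $C^\infty$, with principal curvatures $\kappa_1\le\dots\le\kappa_{N-1}$ (positive for a ball). Then
\begin{gather}
\omega(l)=\frac{k^2}{4l}+\frac{k^2}4-\frac k2\min_\Gamma(\kappa_1+\dots+\kappa_{N-2})+o(1),\label{two}\\
l\lambda_0(l)\to\frac14\Big(k+\frac{k^2}8\Big)^2.\label{best}
\end{gather}
The sum in \eqref{two} is zero when $N=2$.
\end{itemize}
\end{thm}

Formula \eqref{two} may be compared with the curvature term in the Robin problem with a large parameter \cite{Pa}. Our last result shows that the hypothesis on $\Omega$ in Theorem~\ref{t1} is optimal in the scale of moduli of continuity. In particular no H\"older exponent below $1$ suffices.

\begin{thm}\label{t3}
Let $N\ge2$ and let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varpi(r)/r\to\infty$ as $r\to0^+$. There is a bounded domain $\Omega\subset\R^N$, whose boundary has finite area and is locally a graph with modulus of continuity $O(\varpi)$, with the following property. For all constants $k,l>0$ there is a residual set of $u_0\in H$ for which the model problem has no weak solution in $L^1(0,T;H)$, for any $T>0$.
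\end{thm}

Theorem~\ref{t1} comes from the resolvent problem
\begin{equation}\label{Pl}
\begin{cases}\lambda u-Lu=f&\text{in $\Omega$,}\\
\lambda u-ku_\nu-lL_\Gamma u=g\qquad&\text{on $\Gamma$.}\end{cases}
\end{equation}
As in \cite{BE,GM,VV09}, we reduce it to the boundary through the Dirichlet--to--Neumann operator. The new point is to measure the flux in negative norms of Morrey type, in which it is small without any information on second derivatives. We then use Davies' exponential weights \cite{Da} and Coulhon's extrapolation argument \cite{Co}.

Section~\ref{s2} collects the classical tools. Section~\ref{s3} treats \eqref{Pl}. Theorems~\ref{t1}, \ref{t2} and \ref{t3} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}, and the last section lists some remaining questions.

\section{\bf Preliminaries and functional setting}\label{s2}

\noindent{\bf Notation.} Until Section~\ref{s6}, $\Omega$ is Lipschitz. We put $n=N-1$, $\Omega_r(x)=\Omega\cap B_r(x)$ and $\Gamma_r(x)=\Gamma\cap B_r(x)$. The norms of $L^p(\Omega)$ and $L^p(\Gamma)$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,\Gamma}$. For $U\subset\Omega$ or $U\subset\Gamma$ we set
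$$[w]_{r,U}=\|\nabla w\|_{L^2(U)}+r^{-1}\|w\|_{L^2(U)},$$
with the tangential gradient in the second case. Pairings $\langle\cdot,\cdot\rangle$ are bilinear, and a superscript $t$ denotes transposition. Cut--off functions at scale $r$ are smooth, with derivatives of order $j$ bounded by $Cr^{-j}$. The operator $L_\Gamma:H^1(\Gamma)\to H^{-1}(\Gamma)$ is given by $\langle L_\Gamma v,\psi\rangle=-\int_\Gamma b\nabla_\Gamma v\cdot\nabla_\Gamma\psi$.

\medskip\noindent{\bf Extension to a boundary layer.} If $v$ is supported in a chart where $\Omega=\{x_N<\varphi(x')\}$, extend it as $v(x',\varphi(x'))\,(1-(\varphi(x')-x_N)/r)_+$. With a fixed partition of unity this gives linear extension operators $E_r:H^1(\Gamma)\to H$, for $0<r\le r_0\le1$. The function $E_rv$ is supported within distance $r$ of the support of $v$, and
\begin{equation}\label{ext}
\|E_rv\|_2\le Cr^{1/2}\|v\|_{2,\Gamma},\qquad [E_rv]_{r,\Omega}\le Cr^{1/2}[v]_{r,\Gamma}.
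\end{equation}

\medskip\noindent{\bf The flux.} Let $H_L=\{u\in H:Lu\in L^2(\Omega)\}$. For $u\in H_L$ and $\Psi\in H$ with trace $\psi$ we set, as usual,
\begin{equation}\label{green}
\langle u_\nu,\psi\rangle=\int_\Omega a\nabla u\cdot\nabla\Psi+\int_\Omega(Lu)\Psi .
\end{equation}
Under (K1) we define $\langle ku_\nu,\psi\rangle=\langle u_\nu,k\psi\rangle$.

If $L=\Delta$, each $u\in H_L$ is the sum of an $H^2$ function and a harmonic function with trace in $H^1(\Gamma)$. By \cite{JK,Ve}, $u_\nu\in L^2(\Gamma)$, so $ku_\nu$ is defined under (K2). Moreover Rellich's identity holds: for any smooth real vector field $\mathbf V$,
\begin{multline*}
\int_\Gamma(\mathbf V\cdot\nu)(|u_\nu|^2-|\nabla_\Gamma u|^2)+2\re\int_\Gamma(\mathbf V\cdot\nabla_\Gamma u)\overline{u_\nu}\\
=2\re\int_\Omega\big((\mathbf V\cdot\nabla u)\Delta\bar u+D\mathbf V\,\nabla u\cdot\nabla\bar u\big)-\int_\Omega(\dive\mathbf V)|\nabla u|^2.
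\end{multline*}
Choosing $\mathbf V\cdot\nu\ge c>0$ we get $\rho=\rho(\Omega)$ such that
\begin{equation}\label{rel}
\|u_\nu\|_{2,\Gamma}^2\le\rho\|\nabla_\Gamma u\|_{2,\Gamma}^2+C_\rho\|\nabla u\|_2(\|\Delta u\|_2+\|\nabla u\|_2).
\end{equation}
If $\Gamma$ is $C^1$, we can take $\mathbf V$ uniformly close to $\nu$, and then every $\rho>1$ is admissible. See \cite{GKLP} for the history of this use of the identity.

\begin{lem}\label{flux}
For $u\in H_L$, $\psi\in H^1(\Gamma)$ and $0<r\le r_0$,
\begin{equation}\label{F1}
|\langle ku_\nu,\psi\rangle|\le C\big(r\|\nabla_\Gamma u\|_{2,\Gamma}+r^{1/2}\|\nabla u\|_2+r^{3/2}\|Lu\|_2\big)[\psi]_{r,\Gamma}.
\end{equation}
If $\psi$ is supported in $\Gamma_r(x)$, then
\begin{equation}\label{F2}
|\langle ku_\nu,\psi\rangle|\le C\big(r[u]_{r,\Gamma_{2r}(x)}+r^{1/2}[u]_{r,\Omega_{2r}(x)}+r^{3/2}\|Lu\|_{L^2(\Omega_{2r}(x))}\big)[\psi]_{r,\Gamma}.
\end{equation}
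\end{lem}
\begin{proof}
Under (K1), both estimates follow by taking $\Psi=E_r(k\psi)$ in \eqref{green}. Under (K2), \eqref{rel} gives
\begin{equation}\label{rel2}
\|u_\nu\|_{2,\Gamma}\le C\big(\|\nabla_\Gamma u\|_{2,\Gamma}+r^{-1/2}\|\nabla u\|_2+r^{1/2}\|\Delta u\|_2\big).
\end{equation}
Since $\|\psi\|_{2,\Gamma}\le r[\psi]_{r,\Gamma}$, we get \eqref{F1}. For \eqref{F2}, apply \eqref{F1} to $\chi u$, where the cut--off $\chi$ equals $1$ on $B_r(x)$ and is supported in $B_{2r}(x)$.
\end{proof}

\noindent{\bf Dirichlet--to--Neumann operator.} Fix $\theta\in(\pi/2,\pi)$. Let $|\arg\lambda|\le\theta$ and
$$h:=|\lambda|^{-1/2}\le r_0.$$
By the Lax--Milgram theorem, the operators
$$G_\lambda=(\lambda-L)^{-1}:H^{-1}(\Omega)\to H^1_0(\Omega),\qquad R_\lambda=(\lambda-lL_\Gamma)^{-1}:H^{-1}(\Gamma)\to H^1(\Gamma)$$
are bounded uniformly in $\lambda$, when the spaces carry the norms $[\cdot]_h$ and their duals. The solution of $(\lambda-L)u=0$ with trace $v$ is $P_\lambda v=E_hv-G_\lambda(\lambda-L)E_hv$. Hence
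\begin{equation}\label{PG}
[P_\lambda v]_{h,\Omega}\le Ch^{1/2}[v]_{h,\Gamma},\qquad [G_\lambda f]_{h,\Omega}\le Ch\|f\|_2 .
\end{equation}
We put $\Lambda_\lambda v=(P_\lambda v)_\nu$ and $Q_\lambda f=-(G_\lambda f)_\nu$ for $f\in L^2(\Omega)$. Taking $\Psi=P_\lambda\psi$ in \eqref{green} gives
\begin{equation}\label{dual}
\Lambda_\lambda^t=\Lambda_\lambda,\qquad\langle Q_\lambda f,\psi\rangle=\int_\Omega fP_\lambda\psi .
\end{equation}
The operators $G_\lambda,P_\lambda,\Lambda_\lambda,Q_\lambda$ are also defined for all $\lambda\ge0$, and \eqref{dual} still holds.

\medskip\noindent{\bf The uncoupled semigroups.} We use the following classical facts. The semigroups generated by $L$ with Dirichlet or Neumann conditions have kernels satisfying \eqref{gauss} with $d=N$. The kernel $p_z$ of $e^{zlL_\Gamma}$ satisfies \eqref{gauss} with $d=n$. See \cite[Chapter~3]{Da}, \cite[Chapters~6--7]{Ou} and \cite{St}. The Dirichlet semigroup maps $L^\infty(\Omega)$ into $C_0(\Omega)$, $e^{zlL_\Gamma}$ maps $L^\infty(\Gamma)$ into $C(\Gamma)$, and they are strongly continuous in $C_0(\Omega)$ and $C(\Gamma)$ respectively. Finally, $P_0$ induces a contraction $C(\Gamma)\to C(\overline\Omega)$. See \cite{AB}, \cite[Chapter~8]{GT} and \cite{St}.

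\section{\bf Elliptic theory}\label{s3}

\noindent In this section $\xi\in\R^N$, $\eta(x)=e^{\xi\cdot x}$, and
\begin{equation}\label{range}
|\arg\lambda|\le\theta,\qquad|\lambda|\ge\lambda_1(1+|\xi|^2),
\end{equation}
where $\lambda_1\ge r_0^{-2}$ will be taken large. Constants do not depend on $\lambda$ or $\xi$. Note that $\eta$ is comparable to $\eta(x)$ on $B_{4h}(x)$. We write $\f=(f,g)$.

\begin{thm}\label{t4}
If $\lambda_1$ is large enough and \eqref{range} holds, then $\cR_\lambda=(\lambda-A)^{-1}$ exists and
\begin{gather}
|\lambda|\,\|\cR_\lambda\f\|_{X^2}+|\lambda|^{1/2}\|\cR_\lambda\f\|_H\le C\|\f\|_{X^2},\label{e2}\\
|\lambda|\,\|\cR_\lambda f\|_H\le C\|f\|_H\qquad\text{for $f\in H$.}\label{eH}
\end{gather}
If $\f\in X^\infty$ and $(u,v)$ is either $\cR_\lambda\f$ or $\cR_\lambda^t\f$, then
\begin{equation}\label{einf}
|\lambda|\,\|\eta(u,v)\|_{X^\infty}+|\lambda|^{3/2}\|\eta(v-R_\lambda g)\|_{\infty,\Gamma}\le C\|\eta\f\|_{X^\infty}.
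\end{equation}
Finally $\cR_\lambda X^\infty\subset C(\overline\Omega)$, and $\lambda\cR_\lambda f\to f$ uniformly as $\lambda\to+\infty$ for $f\in C(\overline\Omega)$.
\end{thm}

The proof needs three lemmas. The first is a weighted maximum principle.

\begin{lem}\label{max}
For $f\in L^\infty(\Omega)$ and $v\in H^1(\Gamma)\cap L^\infty(\Gamma)$,
$$\|\eta G_\lambda f\|_\infty\le Ch^2\|\eta f\|_\infty,\qquad\|\eta P_\lambda v\|_\infty\le C\|\eta v\|_{\infty,\Gamma}.$$
Under {\rm(K2)}, $\|\eta^{-1}Q_\lambda f\|_{1,\Gamma}\le C\|\eta^{-1}f\|_1$ for $f\in L^2(\Omega)$.
\end{lem}
\begin{proof}
By the Gaussian bounds, each uncoupled semigroup has norm at most $Ce^{C(1+|\xi|^2)|z|}$ with respect to $\|\eta\,\cdot\|_\infty$. Its resolvent is the Laplace transform along the ray $\arg z=-\frac12\arg\lambda$, on which $\re(\lambda z)\ge|\lambda z|\cos(\theta/2)$. For large $\lambda_1$ this proves the first estimate, and the same one for the Neumann resolvent $N_\lambda$.

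Let $\mu=|\lambda|$ and $w_\pm=\mu N_\mu\eta^{\pm1}$, so that $w_\pm\le C\eta^{\pm1}$. The operator $\mu N_\mu$ is positive and preserves constants. Hence $w_+w_-\ge1$ by the Cauchy--Schwarz inequality, and $w_-$ is comparable to $\eta^{-1}$. Since $(\mu-L)w_-\ge0$, the weak maximum principle gives the second estimate for $P_\mu$. It extends to $P_\lambda=P_\mu+(\mu-\lambda)G_\lambda P_\mu$. The last assertion follows from \eqref{dual}.
\end{proof}

We now introduce the two boundary norms. Let $\cM$ be the Banach space of those $v\in H^1(\Gamma)$ for which
$$\|v\|_\cM=\sup\{\eta(x)\,r^{1-n/2}[v]_{r,\Gamma_r(x)}:x\in\Gamma,\ 0<r\le h\}<\infty .$$
For $F\in H^{-1}(\Gamma)$, let $\|F\|_\cN$ be the least constant such that
$$\eta(x)|\langle F,\psi\rangle|\le\|F\|_\cN\,r^{n/2}[\psi]_{r,\Gamma}$$
whenever $x\in\Gamma$, $0<r\le h$ and $\psi\in H^1(\Gamma)$ is supported in $\Gamma_r(x)$. By covering, $\Gamma_r(x)$ may be replaced by $\Gamma_{4r}(x)$ in both definitions, at the cost of a constant. Lebesgue's differentiation theorem and H\"older's inequality give
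\begin{equation}\label{emb}
\|\eta v\|_{\infty,\Gamma}\le C\|v\|_\cM,\qquad\|g\|_\cN\le Ch\|\eta g\|_{\infty,\Gamma}.
\end{equation}

\begin{lem}\label{surf}
If $\|F\|_\cN<\infty$, then $R_\lambda F\in C(\Gamma)$ and $\|R_\lambda F\|_\cM\le Ch\|F\|_\cN$.
\end{lem}
\begin{proof}
Take $z$ on the ray used above, with $r=|z|^{1/2}\le h$, and let $p=p_z(x,\cdot)$. Since $lL_\Gamma p=\partial_zp$, the Gaussian bound and Cauchy's formula give
$$|p(y)|+r^2|L_\Gamma p(y)|\le Cr^{-n}e^{-c|x-y|^2/r^2}.$$
By Caccioppoli's inequality, $[p]_{r,\Gamma_r(y)}\le Cr^{-1-n/2}e^{-c|x-y|^2/r^2}$. Let $(\chi_i)$ be a partition of unity at scale $r$, subordinate to balls $\Gamma_r(y_i)$ of bounded overlap. As $|\xi|r\le1$,
\begin{align*}
\eta(x)|e^{zlL_\Gamma}F(x)|&\le\eta(x)\sum_i|\langle F,\chi_ip\rangle|\\
&\le\frac Cr\|F\|_\cN\sum_ie^{|x-y_i|/r-c|x-y_i|^2/r^2}\le C|z|^{-1/2}\|F\|_\cN .
\end{align*}
For $|z|>h^2$ the semigroup law gives the bound $Ch^{-1}e^{C(1+|\xi|^2)|z|}\|F\|_\cN$. It also shows that each $e^{zlL_\Gamma}F$ is continuous. Taking the Laplace transform, we find that $w=R_\lambda F$ is continuous and $\|\eta w\|_{\infty,\Gamma}\le Ch\|F\|_\cN$.

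Now let $r\le h$ be arbitrary, and let $\chi$ be a cut--off equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$. Test $(\lambda-lL_\Gamma)w=F$ with $\chi^2\bar w$. Since $|\lambda|\le r^{-2}$, Young's inequality gives
$$\|\chi\nabla_\Gamma w\|_{2,\Gamma}\le Cr^{-1}\|w\|_{L^2(\Gamma_{2r}(x))}+C\eta(x)^{-1}r^{n/2}\|F\|_\cN .$$
Therefore $\|w\|_\cM\le C(\|\eta w\|_{\infty,\Gamma}+h\|F\|_\cN)$.
\end{proof}

The next lemma is the key estimate. Let $B=k\Lambda_\lambda:H^1(\Gamma)\to H^{-1}(\Gamma)$.

\begin{lem}\label{key}
For $v\in\cM$ and $f\in L^\infty(\Omega)$,
$$\|Bv\|_\cN+\|B^tv\|_\cN\le C\|v\|_\cM,\qquad\|kQ_\lambda f\|_\cN+\|Q_\lambda f\|_\cN\le Ch^2\|\eta f\|_\infty .$$
\end{lem}
\begin{proof}
(i) {\bf Claim.} {\sl For $u\in H_L$ we have $\|ku_\nu\|_\cN\le Cm$, where}
$$m=\|u_{|\Gamma}\|_\cM+\|\eta u\|_\infty+h^2\|\eta Lu\|_\infty .$$
Fix $x\in\Gamma$ and $r\le h$, and put $m'=m/\eta(x)$. For $j=2,3$ let $\chi_j$ be a cut--off equal to $1$ on $B_{jr}(x)$ and supported in $B_{(j+1)r}(x)$. By \eqref{ext}, $U=E_r(\chi_3u_{|\Gamma})$ satisfies $[U]_{r,\Omega}\le Cm'r^{N/2-1}$. On $\Omega_{4r}(x)$ we have $|u|+r^2|Lu|\le Cm'$. Testing $Lu$ with $\chi_2^2(\bar u-\bar U)\in H^1_0(\Omega)$ and using Young's inequality, we obtain
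$$[u]_{r,\Omega_{2r}(x)}\le Cm'r^{N/2-1}.$$
Thus each of the three terms in parentheses in \eqref{F2} is at most $Cm'r^{n/2}$, which proves the claim.

(ii) Apply the claim to $P_\lambda v$ and $G_\lambda f$, both for the given $k$ and for $k=1$. By Lemma~\ref{max} and \eqref{emb}, we get the stated bounds for $B$, $kQ_\lambda$ and $Q_\lambda$, and also $\|\Lambda_\lambda v\|_\cN\le C\|v\|_\cM$. Under (K1) we have $B^tv=\Lambda_\lambda(kv)$ and $\|kv\|_\cM\le C\|v\|_\cM$, so the proof is complete in this case.

(iii) Under (K2), $\langle B^tv,\psi\rangle=\int_\Gamma kv\,\Lambda_\lambda\psi$. By \eqref{emb} it suffices to prove that
\begin{equation}\label{atom}
\eta(x)\|\eta^{-1}\Lambda_\lambda\psi\|_{1,\Gamma}\le Cr^{n/2}[\psi]_{r,\Gamma}
\end{equation}
for $\psi$ supported in $\Gamma_r(x)$, $r\le h$. Let $U=\chi P_{r^{-2}}\psi$, with $\chi$ as in Lemma~\ref{surf}, and let $f_1=(\lambda-\Delta)U$. Then $U_{|\Gamma}=\psi$, and \eqref{PG} at scale $r$ gives
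$$[U]_{r,\Omega}+r\|\Delta U\|_2+r\|f_1\|_2\le Cr^{1/2}[\psi]_{r,\Gamma}.$$
By \eqref{rel2}, $\|U_\nu\|_{2,\Gamma}\le C[\psi]_{r,\Gamma}$. Both $U_\nu$ and $f_1$ are supported in $B_{2r}(x)$, so
$$\|U_\nu\|_{1,\Gamma}+\|f_1\|_1\le Cr^{n/2}[\psi]_{r,\Gamma}.$$
Since $P_\lambda\psi=U-G_\lambda f_1$, we have $\Lambda_\lambda\psi=U_\nu+Q_\lambda f_1$. Now \eqref{atom} follows from Lemma~\ref{max}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t4}]
\emph{Step 1: data in $X^2$.} A function $u\in H_L$ with trace $v$ solves \eqref{Pl} if and only if
\begin{equation}\label{red}
u=G_\lambda f+P_\lambda v,\qquad(\lambda-lL_\Gamma-B)v=g-kQ_\lambda f .
\end{equation}
By \eqref{F1} with $r=h$ and \eqref{PG},
$$|\langle Bv,\psi\rangle|\le Ch[v]_{h,\Gamma}[\psi]_{h,\Gamma},\qquad|\langle kQ_\lambda f,\psi\rangle|\le Ch^{3/2}\|f\|_2[\psi]_{h,\Gamma}.$$
So for large $\lambda_1$ the operator $\lambda-lL_\Gamma-B$ has an inverse $T$, and
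\begin{equation}\label{neu}
T=\sum_{j\ge0}(R_\lambda B)^jR_\lambda,\qquad T^t=\sum_{j\ge0}(R_\lambda B^t)^jR_\lambda .
\end{equation}
It follows that $[v]_{h,\Gamma}+[u]_{h,\Omega}\le Ch\|\f\|_{X^2}$, which gives \eqref{e2}.

\emph{Step 2: data in $H$.} Let $f\in H$, $u=\cR_\lambda f$ and $w=\lambda u-f\in H$. Then $Lu=w$, and
$$(\lambda-L)w=Lf\quad\text{in $\Omega$},\qquad(\lambda-lL_\Gamma)w=lL_\Gamma f+k(\lambda u)_\nu\quad\text{on $\Gamma$}.$$
We use \eqref{PG} for the first equation, and \eqref{F1} applied to $\lambda u=w+f$ for the second. This gives
\begin{align*}
[w]_{h,\Omega}&\le C\big(\|f\|_H+h^{1/2}[w]_{h,\Gamma}\big),\\
[w]_{h,\Gamma}&\le C\big(\|f\|_H+h[w]_{h,\Gamma}+h^{1/2}[w]_{h,\Omega}\big).
\end{align*}
For small $h$ we conclude that $\|w\|_H\le C\|f\|_H$, and \eqref{eH} follows.

\emph{Step 3: bounded data.} Let $\|\eta\f\|_{X^\infty}=1$. By Lemmas~\ref{surf} and \ref{key}, $R_\lambda B$ and $R_\lambda B^t$ have norm $O(h)$ in $\cM$. By \eqref{neu}, for large $\lambda_1$,
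$$\|TF\|_\cM+\|T^tF\|_\cM\le Ch\|F\|_\cN .$$
Hence the function $v$ in \eqref{red} satisfies $\|v\|_\cM\le Ch^2$. Moreover $v-R_\lambda g=R_\lambda(Bv-kQ_\lambda f)$ has $\cM$--norm at most $Ch^3$. Together with Lemma~\ref{max}, this proves \eqref{einf} for $\cR_\lambda$.

By \eqref{dual} and \eqref{red}, the pair $(u,v)=\cR_\lambda^t\f$ is given by
$$v=T^t(g+Q_\lambda f),\qquad\int_\Omega u\phi=\int_\Omega(G_\lambda f)\phi-\langle kQ_\lambda\phi,v\rangle\quad\text{for $\phi\in L^2(\Omega)$}.$$
The bounds on $v$ follow as before. Lemma~\ref{max} and \eqref{dual} give $|\langle kQ_\lambda\phi,v\rangle|\le C\|\eta^{-1}\phi\|_1\|\eta v\|_{\infty,\Gamma}$ under either hypothesis on $k$. This bounds $u$ and proves \eqref{einf} for $\cR_\lambda^t$.

\emph{Step 4: continuity.} Take $\xi=0$ and $\f\in X^\infty$. In \eqref{red}, $v=R_\lambda(g+Bv-kQ_\lambda f)$ is continuous by Lemma~\ref{surf}. Hence so is $u=G_\lambda f+(I-\lambda G_\lambda)P_0v$. If $f\in C(\overline\Omega)$ and $g=f_{|\Gamma}$, then
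$$\lambda u-f=(\lambda G_\lambda-I)(f-P_0g)+(I-\lambda G_\lambda)P_0(\lambda v-g).$$
The first term tends to $0$ uniformly because $f-P_0g\in C_0(\Omega)$. The second does so by \eqref{einf}, because $\lambda R_\lambda g\to g$ uniformly.
\end{proof}

\section{\bf Analysis of Problem \eqref{P}}\label{s4}

\begin{proof}[\bf Proof of Theorem~\ref{t1}]
(i) A sectorial operator in a reflexive space is densely defined. Since $\theta<\pi$ is arbitrary, Theorem~\ref{t4} shows that $A$ and its parts in $H$ and in $C(\overline\Omega)$ generate strongly continuous analytic semigroups of angle $\pi/2$.

Let $|\arg z|\le\vartheta<\theta-\pi/2$. We write $\mathcal E$ for any quantity of the form $Ce^{C(1+|\xi|^2)|z|}$, and put $S_\eta=\eta S\eta^{-1}$. We have $S(z)=\frac1{2\pi i}\int e^{\lambda z}\cR_\lambda\,d\lambda$, the integral being taken along the boundary of
$$\{|\arg\lambda|\le\theta,\ |\lambda|\ge\lambda_1(1+|\xi|^2)+|z|^{-1}\}.$$
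By \eqref{einf}, both $S$ and $S^t$ satisfy
\begin{equation}\label{sinf}
\|\eta S(z)\f\|_{X^\infty}+|z|^{-1/2}\|\eta((S(z)\f)_{|\Gamma}-e^{zlL_\Gamma}g)\|_{\infty,\Gamma}\le\mathcal E\|\eta\f\|_{X^\infty},
\end{equation}
where the subscript $\Gamma$ denotes the second component. By duality (replacing $\xi$ with $-\xi$) and interpolation,
\begin{equation}\label{sp}
\|S_\eta(z)\|_{X^p\to X^p}\le\mathcal E\qquad\text{for $1\le p\le\infty$.}
\end{equation}
Since $C(\overline\Omega)$ is dense in $X^p$ for $p<\infty$, analyticity and strong continuity pass to $X^p$.

By (ii), proved next, $S(t)$ maps $X^1$ into $X^\infty$. By Theorem~\ref{t4} it maps $X^\infty$ into $H\cap C(\overline\Omega)$. This gives the stated regularity. Any solution satisfies $u(t)=S(t-s)u(s)$ for $0<s<t$, and letting $s\to0$ proves uniqueness.

\smallskip
(ii) By \eqref{e2}, $\|S(z)\|_{X^2\to H}\le C|z|^{-1/2}e^{C|z|}$. For $q>2$ close to $2$, the Gagliardo--Nirenberg inequalities in $\Omega$ and on $\Gamma$ then give
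$$\|S(z)\|_{X^2\to X^q}\le C|z|^{-\frac N2(\frac12-\frac1q)}e^{C|z|}.$$
Apply Stein's interpolation theorem to $\eta^{2\zeta}S(z)\eta^{-2\zeta}$, $0\le\re\zeta\le1$, using this bound and \eqref{sp} with $p=2$. At $\zeta=1/2$ we get, for some $q_1>2$,
$$\|S_\eta(z)\|_{X^2\to X^{q_1}}\le\mathcal E|z|^{-\frac N2(\frac12-\frac1{q_1})}.$$
We now recall the extrapolation lemma of \cite{Co} (see also \cite[Section~6.1]{Ou}). Suppose that a semigroup is uniformly bounded in $L^1$ and $L^\infty$, and that its $L^2\to L^{q_1}$ norm is at most $Ct^{-\frac N2(\frac12-\frac1{q_1})}$. Then its $L^1\to L^\infty$ norm is at most $C't^{-N/2}$, where $C'$ depends only on these bounds. We apply it on each ray to $e^{-C(1+|\xi|^2)|z|}S_\eta(z)$ and obtain
\begin{equation}\label{ultra}
\|S_\eta(z)\|_{X^1\to X^\infty}\le\mathcal E|z|^{-N/2}.
\end{equation}
Next use \eqref{sinf} with $S(z)\f$ in place of $\f$, together with the Gaussian bound on $\Gamma$, \eqref{sp} and \eqref{ultra}:
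\begin{align*}
\|\eta(S(2z)\f)_{|\Gamma}\|_{\infty,\Gamma}&\le\mathcal E|z|^{-n/2}\|\eta S(z)\f\|_{X^1}+\mathcal E|z|^{1/2}\|\eta S(z)\f\|_{X^\infty}\\
&\le\mathcal E|z|^{-n/2}\|\eta\f\|_{X^1}.
\end{align*}
The same holds for $S^t$. By the Dunford--Pettis theorem $S(z)$ has a kernel, and $e^{\xi\cdot(x-y)}|K_z(x,y)|\le\mathcal E|z|^{-d/2}$. Outside a null set this holds for all rational $\xi$, hence for all $\xi$. Choosing $\xi=(x-y)/(2C|z|)$ gives \eqref{gauss}.

\smallskip
(iii) By Weis' theorem \cite{We}, it suffices to show that $\{e^{-Cz}S(z):|\arg z|\le\pi/4\}$ is $R$--bounded in $X^p$ for large $C$. This amounts to an $\ell^2$--valued estimate, which we check for the four blocks of $S(z)$.

By \eqref{gauss}, the diagonal blocks are dominated by the Hardy--Littlewood maximal operators of $\R^N$ and of $\Gamma$. Consider the block from $\Gamma$ to $\Omega$. If $x$ is near $\Gamma$ and $\pi(x)\in\Gamma$ is its vertical projection in a chart, then $|\pi(x)-y|\le C|x-y|$ for all $y\in\Gamma$. So this block is dominated at $x$ by the maximal function of $g$ at $\pi(x)$. Away from $\Gamma$ it is dominated by $C\|g\|_{1,\Gamma}$. The Fefferman--Stein inequality settles these three blocks, and the fourth follows by duality.

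\smallskip
(iv) Here $D(A)=\{u\in H_L:\Delta_\Gamma u\in L^2(\Gamma)\}$. For later use we consider, for $\gamma>0$, the equivalent Hilbert norm
$$\|u\|_{H,\gamma}^2=\gamma\|\nabla u\|_2^2+\|\nabla_\Gamma u\|_{2,\Gamma}^2+\|u\|_{2,\Gamma}^2 .$$
Let $u\in D(A)$ with $Au\in H$. Integrating by parts as in \cite{VV}, we find $\re(Au,u)_{H,\gamma}=J_\gamma(u)$, where
\begin{equation}\label{J}
J_\gamma(u)=-\gamma\|\Delta u\|_2^2+\re\int_\Gamma(ku_\nu+l\Delta_\Gamma u)\overline{(\gamma u_\nu-\Delta_\Gamma u+u)}.
\end{equation}
By \eqref{rel}, $J_\gamma$ is continuous on $D(A)$, and $D(A^2)$ is dense in $D(A)$. By the Lumer--Phillips theorem, the best exponent in \eqref{qc} for the norm $\|\cdot\|_{H,\gamma}$ is therefore
\begin{equation}\label{LP}
\lambda^{(\gamma)}=\sup\{J_\gamma(u):u\in D(A),\ \|u\|_{H,\gamma}=1\}.
\end{equation}
For $\alpha,\beta\in\C$, completing the square gives $\re(k\alpha+l\beta)\overline{(\gamma\alpha-\beta)}\le|k+\gamma l|^2|\alpha|^2/(4l)$. Hence
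$$J_\gamma(u)\le-\gamma\|\Delta u\|_2^2+K\|u_\nu\|_{2,\Gamma}^2+\|u\|_{2,\Gamma}^2,\quad K=\frac{(\|k\|_{\infty,\Gamma}+\gamma l)^2}{4l}+\frac{\|k\|_{\infty,\Gamma}^2}4 .$$
By \eqref{rel} and Young's inequality,
\begin{equation}\label{up}
\lambda^{(\gamma)}\le\max\Big\{1,\ \rho K,\ \frac{C_\rho K}\gamma+\frac{C_\rho^2K^2}{4\gamma^2}\Big\}.
\end{equation}
The case $\gamma=1$ is (iv).

\smallskip
(v) Replace $L^2$ by $L^p$ in the norms $[\cdot]_h$, and by $L^{p'}$ for test functions. Under the present hypotheses, $G_\lambda$ and $R_\lambda$ remain uniformly bounded in these norms for large $|\lambda|$. This is the classical $W^{1,p}$ resolvent estimate. It follows from Mikhlin's theorem and reflection when the coefficients are constant, and in general by freezing them in $C^1$ charts (compare \cite{DK}). The factor $r^{1/2}$ in \eqref{ext} becomes $r^{1/p}$, or $r^{1/p'}$ for test functions. Consequently
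$$[P_\lambda v]_{h,\Omega}\le Ch^{1/p}[v]_{h,\Gamma},\qquad|\langle ku_\nu,\psi\rangle|\le Ch^{1/p'}(\|\nabla u\|_p+h\|Lu\|_p)[\psi]_{h,\Gamma}.$$
The product of the two small factors is again $h$. So the first series in \eqref{neu} converges in the new norms as well, and Step~2 of the previous proof gives $\|\lambda\cR_\lambda f\|_{H^{1,p}}\le C\|f\|_{H^{1,p}}$ for $f\in H\cap H^{1,p}$. These functions are dense in $H^{1,p}=W^{1,p}_0(\Omega)\oplus E_{r_0}W^{1,p}(\Gamma)$. This space is reflexive, and we conclude as in (i).
\end{proof}

\section{\bf Limit behavior as $l\to0^+$}\label{s5}

\noindent From now on we are in the model case. In this section $\|v\|=\|v\|_{2,\Gamma}$, and $(\cdot,\cdot)$ denotes $L^2$ scalar products. Since $S$ is analytic and $A$ has compact resolvent, $\omega(l)$ is the largest real part of an eigenvalue. For $\lambda\ge0$ let
$$q_\lambda(v)=(\Lambda_\lambda v,v)=\min\{\|\nabla U\|_2^2+\lambda\|U\|_2^2:U\in H^1(\Omega),\ U_{|\Gamma}=v\}.$$
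This quantity is nondecreasing in $\lambda$. Although $A$ is not self--adjoint, test functions produce eigenvalues.

\begin{lem}\label{eig}
Suppose that $kq_{\lambda'}(v)\ge l\|\nabla_\Gamma v\|^2+\lambda'\|v\|^2$ for some $\lambda'\ge0$ and $0\ne v\in H^1(\Gamma)$. Then $A$ has a real eigenvalue $\lambda\ge\lambda'$, with a real eigenfunction $\phi$ such that $\|\phi\|_{2,\Gamma}=1$. For fixed $\Omega$, $\lambda$ and $\|\phi\|_H$ stay bounded when $(k,l)$ ranges in a compact subset of $(0,\infty)^2$. If $\Omega$ and $v$ are invariant under a compact group of isometries, $\phi$ can be taken invariant.
\end{lem}
\begin{proof}
Let $\Phi(\lambda)$ be the supremum of $kq_\lambda(w)-l\|\nabla_\Gamma w\|^2-\lambda$ over real $w\in H^1(\Gamma)$ with $\|w\|=1$. For such $w$, \eqref{ext} gives $q_\lambda(w)\le C(r\|\nabla_\Gamma w\|^2+r^{-1}+\lambda r)$. Fix $r\le r_0$ with $2Ckr\le\min\{l,1\}$. Then
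\begin{equation}\label{coer}
kq_\lambda(w)-l\|\nabla_\Gamma w\|^2-\lambda\le Ck/r-\tfrac l2\|\nabla_\Gamma w\|^2-\tfrac\lambda2 .
\end{equation}
Thus maximizing sequences are bounded in $H^1(\Gamma)$, locally uniformly in $\lambda$. The embedding $H^1(\Gamma)\subset H^{1/2}(\Gamma)$ is compact, and $q_\lambda(w)$ is jointly continuous on $[0,\infty)\times H^{1/2}(\Gamma)$. So the supremum is attained and $\Phi$ is continuous.

Since $\Phi(\lambda')\ge0$ and $\Phi(\lambda)\to-\infty$, $\Phi$ vanishes at some $\lambda\ge\lambda'$. A maximizer $w$ then solves $k\Lambda_\lambda w+l\Delta_\Gamma w=\lambda w$, and $\phi=P_\lambda w$ is an eigenfunction. The bounds follow from \eqref{coer}. In the invariant case we maximize among invariant functions, and recover the equation by averaging the test functions.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t2}(i)]
Take $\gamma=l^{-3/4}$ in \eqref{up}. Then $lK\to k^2/4$, and the last entry of the maximum is $O(l^{-1/2})$. Since $\omega(l)\le\lambda^{(\gamma)}$, we get $\limsup l\omega(l)\le\rho k^2/4$. If $\Gamma$ is $C^1$ we may let $\rho\to1$.

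For the lower bound, place the origin at a point of $\Gamma$ where the graph function $\varphi$ is differentiable and $\nabla\varphi$ has a Lebesgue point. Let $\Pi$ be the tangent plane there. Take $V\in C_c^\infty(\R^N)$ with $\|V\|_{L^2(\Pi)}=1$, and put $v_l=V(\cdot/l)_{|\Gamma}$. With $\widehat V$ the unitary Fourier transform of $V_{|\Pi}$, we have
\begin{gather*}
l^{-n}\|v_l\|^2\to1,\qquad l^{2-n}\|\nabla_\Gamma v_l\|^2\to\int|\tau|^2|\widehat V|^2d\tau,\\
\liminf l^{1-n}q_0(v_l)\ge\int|\tau||\widehat V|^2d\tau .
\end{gather*}
The first two relations follow from the area formula. For the third, note that $l^{1-n}q_0(v_l)$ is the Dirichlet integral of $(P_0v_l)(l\,\cdot)$. Compose this function with the shear
$$(x',x_N)\mapsto(x',\ x_N+l^{-1}\varphi(lx')-\nabla\varphi(0)\cdot x').$$
These maps preserve volume and are uniformly bi-Lipschitz. They tend to the identity locally uniformly, and their differentials converge locally in measure. Along a sequence with bounded Dirichlet integrals, the composed functions thus have a local weak $H^1$ limit point in a half--space bounded by $\Pi$. It has trace $V_{|\Pi}$, so its Dirichlet integral is at least $\int|\tau||\widehat V|^2$. Lower semicontinuity gives the third relation.

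By Lemma~\ref{eig}, $\liminf l\omega(l)\ge\int(k|\tau|-|\tau|^2)|\widehat V|^2d\tau$ whenever the right--hand side is positive. Its supremum over $V$ is $k^2/4$.
\end{proof}

\begin{rem}\label{corner}
The limit $k^2/4$ fails for general Lipschitz domains. Take a polygon with an angle $\alpha$ and a real $0\ne V\in C_c^\infty(0,\infty)$. On the two sides of the angle put $v=\pm V(s/l)$, where $s$ is the distance from the vertex. Integrating along circular arcs gives $q_0(v)\ge\frac4\alpha\int V^2s^{-1}ds$. By Lemma~\ref{eig}, $\liminf l\omega(l)$ is as large as we please when $\alpha$ is small.
\end{rem}

Now let $\Gamma$ be smooth and $\sD=(-\Delta_\Gamma)^{1/2}$. We recall three standard facts. First, $\Lambda_0=\sD+Z$, where $Z$ is a self--adjoint classical pseudodifferential operator of order $0$. Its principal symbol is
$$\beta(x,\tau)=\tfrac12\big(\mathrm{II}_x(\tau,\tau)-\operatorname{tr}\mathrm{II}_x\big),\qquad|\tau|=1,$$
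where $\mathrm{II}$ is the second fundamental form \cite[Chapter~12, Appendix~C]{Ta}. Thus
$$\beta_*:=\max\beta=-\tfrac12\min_\Gamma(\kappa_1+\dots+\kappa_{N-2}).$$
Second, $P_0^*P_0$ is classical of order $-1$, with principal symbol $1/(2|\tau|)$ (see \cite{Bo}, and compare \cite{BC}). Third, $Q_0:H^1_0(\Omega)\to H^{3/2}(\Gamma)$ is bounded, by elliptic regularity. The last two facts and \eqref{dual} give
\begin{equation}\label{psi}
\begin{gathered}
\|P_0v\|_2^2=\tfrac12\|(1+\sD)^{-1/2}v\|^2+O(\|(1+\sD)^{-1}v\|^2),\\
\|P_0v\|_{H^{-1}(\Omega)}\le C\|(1+\sD)^{-3/2}v\|.
\end{gathered}
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{t2}(ii)]
Put $\zeta=k/(2l)$ and $W_\lambda=q_\lambda-q_0\ge0$. By \eqref{green},
\begin{equation}\label{W}
W_\lambda(v)=\lambda(P_\lambda v,P_0v)=\lambda\|P_0v\|_2^2-\lambda^2(G_\lambda P_0v,P_0v),
\end{equation}
and $0\le(G_\lambda f,f)\le C\|f\|^2_{H^{-1}(\Omega)}$. For $\|v\|=1$ we have
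\begin{equation}\label{sq}
kq_\lambda(v)-l\|\nabla_\Gamma v\|^2=\frac{k^2}{4l}-l\|(\sD-\zeta)v\|^2+k(Zv,v)+kW_\lambda(v).
\end{equation}

\emph{Step 1: the lower bound in \eqref{two}.} Let $\beta(x_0,\tau_0)=\beta_*$ and $\eps>0$. Near $x_0$ take a smooth distance function $\varphi$ on $\Gamma$, so that $|\nabla_\Gamma\varphi|=1$, with $\nabla_\Gamma\varphi(x_0)=\tau_0$. Let $v=\chi e^{i\zeta\varphi}$, where $\chi$ is smooth, independent of $l$, supported close to $x_0$, and $\|\chi\|=1$. The standard expansion of a pseudodifferential operator on such functions gives
\begin{gather*}
\|(\sD-\zeta)v\|=O(1),\qquad\zeta^s\|(1+\sD)^{-s}v\|\to1,\\
(Zv,v)\to\int_\Gamma\beta(x,\nabla_\Gamma\varphi)|\chi|^2\ge\beta_*-\eps .
\end{gather*}
Let $\lambda'=k^2/(4l)+c$ with $c$ fixed. By \eqref{psi} and \eqref{W}, $kW_{\lambda'}(v)=k\lambda'/(2\zeta)+o(1)\to k^2/4$. By \eqref{sq}, Lemma~\ref{eig} applies for small $l$ whenever $c<k^2/4+k(\beta_*-\eps)$. This proves the lower bound.

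\emph{Step 2: the upper bound in \eqref{two}.} Let $\lambda$ be an eigenvalue with $\re\lambda=\omega=\omega(l)$, and let $u=P_\lambda v$ be an eigenfunction with $\|v\|=1$. By \eqref{rel2} and \eqref{PG}, $\|Q_\lambda f\|\le C|\lambda|^{-1/4}\|f\|_2$ with $C=C(\Omega)$. By duality,
\begin{equation}\label{P2}
\|P_\lambda w\|_2\le C|\lambda|^{-1/4}\|w\|\qquad\text{for $w\in H^1(\Gamma)$.}
\end{equation}
The boundary equation gives $\lambda(1-k\|u\|_2^2)=k\|\nabla u\|_2^2-l\|\nabla_\Gamma v\|^2$. Since $\omega\to\infty$, \eqref{P2} shows that $k\|u\|_2^2<1$ for small $l$. Hence $\lambda$ is real, that is, $\lambda=\omega$.

Fix $\eps\in(0,1)$ and write $v=v'+v''$, where $v'$ is the spectral projection of $v$ onto $|\sD-\zeta|\le\eps\zeta$. By \eqref{psi}, \eqref{W}, \eqref{P2} and part (i),
$$kW_\omega(v')\le\frac{k^2}{4(1-\eps)}+o(1),\qquad W_\omega(v'')\le Cl^{-3/4}\|v''\|^2.$$
As $W_\omega$ is a nonnegative quadratic form, $W_\omega(v)\le(1+\eps)W_\omega(v')+(1+\eps^{-1})W_\omega(v'')$. Also $l\|(\sD-\zeta)v\|^2\ge\eps^2k^2\|v''\|^2/(4l)$. The left--hand side of \eqref{sq} equals $\omega$, so for small $l$
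$$\omega-\frac{k^2}{4l}+\frac{\eps^2k^2}{8l}\|v''\|^2\le k(Zv,v)+\frac{1+\eps}{1-\eps}\,\frac{k^2}4+o(1).$$
By Step 1, $\omega-k^2/(4l)$ is bounded below. Hence $v''\to0$, and so $v\to0$ weakly in $L^2(\Gamma)$. G\aa rding's inequality then gives $\limsup(Zv,v)\le\beta_*$. Letting $\eps\to0$ completes the proof of \eqref{two}.

\emph{Step 3: proof of \eqref{best}.} The elements of $D(A)$ are the functions $u=P_0v-G_0f$ with $v\in H^2(\Gamma)$ and $f\in L^2(\Omega)$. For them $\Delta u=f$ and $u_\nu=(\sD+Z)v+Q_0f$. Formula \eqref{J} reads
$$J_1(u)=-\|f\|_2^2-l\|\sD^2v\|^2+(k-l)\re(u_\nu,\sD^2v)+k\|u_\nu\|^2+k\re(u_\nu,v)-l\|\sD v\|^2.$$
Let $l<k$. Using \eqref{rel}, \eqref{dual} and the boundedness of $Z$ in $H^1(\Gamma)$, we get
\begin{equation}\label{J1}
J_1(u)=-\|f\|_2^2+(k-l)\big(\re(f,P_0\sD^2v)+\|\sD^{3/2}v\|^2\big)-l\|\sD^2v\|^2+e,
\end{equation}
where $|e|\le\eps\|f\|_2^2+C_\eps\|u\|_H^2$ and $C_\eps$ does not depend on $l$. By \eqref{psi}, $\|P_0\sD^2v\|_2^2=\frac12\|\sD^{3/2}v\|^2+O(\|u\|_H^2)$. Put $c_\eps=k+k^2/(8(1-\eps))$. Young's inequality and the spectral theorem give
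$$J_1(u)\le c_\eps\|\sD^{3/2}v\|^2-l\|\sD^2v\|^2+C_\eps\|u\|_H^2\le\Big(\frac{c_\eps^2}{4l}+C_\eps\Big)\|u\|_H^2 .$$
By \eqref{LP}, $\limsup l\lambda_0(l)\le c_0^2/4$.

Conversely, by Weyl's law we can choose eigenvalues $\mu=\mu(l)$ of $\sD$ with $2l\mu\to c_0$. Let $\sD v=\mu v$, $\|v\|=1$ and $f=\frac k2\mu^2P_0v$. By \eqref{psi}, $\|f\|_2^2=k^2\mu^3/8+O(\mu^2)$ and $\|\nabla G_0f\|_2^2=O(\mu)$. Hence $\|u\|_H^2=\mu^2+O(\mu)$. By \eqref{J1}, since $\eps$ is arbitrary, $J_1(u)=(c_0+o(1))\mu^3-l\mu^4$. Thus $lJ_1(u)/\|u\|_H^2\to c_0^2/4$.
\end{proof}

\section{\bf Ill--posedness beyond Lipschitz domains}\label{s6}

\noindent We consider domains of revolution
$$\Omega=\{(x',x_N):|x'|<3,\ -1<x_N<\psi(|x'|)\},$$
where $\psi\ge0$ is absolutely continuous, supported in $[1,2]$, and locally Lipschitz away from $1$. We write $s=|x'|$, and call a function radial if it depends only on $(s,x_N)$. The boundary is Lipschitz off the null set $\{s=1,\ x_N=0\}$, so traces are defined a.e. The profile curve has finite length. Parametrizing it by arclength makes $\Gamma$ a compact Lipschitz Riemannian manifold, which defines $H^1(\Gamma)$. Then $H$ is a Hilbert space, and in this section we give it the norm of $H^1(\Omega)\times H^1(\Gamma)$. Set
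$$\mathfrak m(u,\phi)=\int_\Gamma u\phi-k\int_\Omega u\phi,\qquad\mathfrak a(u,\phi)=l\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma\phi-k\int_\Omega\nabla u\cdot\nabla\phi .$$

\begin{definition}
A function $u\in L^1(0,T;H)$ is a weak solution of \eqref{P} if, for every $\phi\in H$,
$$\mathfrak m(u(t),\phi)+\int_0^t\mathfrak a(u(\tau),\phi)\,d\tau=\mathfrak m(u_0,\phi)\qquad\text{for a.e. $t\in(0,T)$.}$$
\end{definition}

On a Lipschitz domain, \eqref{green} shows that $S(\cdot)u_0$ is a weak solution for every $u_0\in H$.

\begin{proof}[\bf Proof of Theorem~\ref{t3}]
Let $|\psi|_\varpi=\sup_{s\ne s'}|\psi(s)-\psi(s')|/\varpi(|s-s'|)$. The hypothesis on $\varpi$ implies that
\begin{equation}\label{mod}
|\psi|_\varpi\to0\quad\text{when $\sup|\psi|\to0$ with bounded Lipschitz constants.}
\end{equation}
We construct inductively numbers $\delta_1=1$, $\delta_{j+1}\le\delta_j/4$, and piecewise affine functions $\psi_j\ge0$ supported in $(1+\delta_j/2,1+\delta_j)$, with
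$$\int|\psi_j'|\le\delta_j,\qquad|\psi_j|_\varpi\le2^{-j}.$$
Then $\psi=\sum\psi_j$ defines a domain $\Omega$ of the required regularity. Let $\Omega^j\subset\Omega$ be the Lipschitz domain defined by $\psi_1+\dots+\psi_j$, and let $\Gamma^j$ be its boundary.

\emph{Step 1: choice of $\psi_j$.} Take four consecutive intervals $I_1,\dots,I_4$ of length $w$ inside $(1+\delta_j/2,1+\delta_j)$. Start from the trapezoid which rises with slope $M$ on $I_1$, equals $Mw$ on $I_2$, descends on $I_3$ and vanishes elsewhere. On each of $I_2$ and $I_4$ add a nonnegative periodic sawtooth, vanishing at the endpoints, of total variation $\delta_j/4$. The sum is $\psi_j$. We require $4Mw\le\delta_j$.

Let $v$ be the continuous radial function on $\Gamma^j$ which equals $1$ on the graph over $I_3$, is affine in arclength on the graph over $I_2$ and over $I_4$, and vanishes elsewhere. Each sawtooth has length at least $\delta_j/4$, so
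$$\|\nabla_\Gamma v\|_{2,\Gamma^j}^2+\|v\|_{2,\Gamma^j}^2\le C(N)/\delta_j .$$
At every height in $(0,Mw)$, a horizontal radial segment in $\Omega^j$ of length at most $3w$ joins the flank where $v=0$ to the flank where $v=1$. Hence $q_0(v)\ge c(N)M$. First fix $M\ge j^2C(N)/(c(N)\delta_j)$. Then, using \eqref{mod}, take $w$ small and finally the period of the sawteeth small, so that $|\psi_j|_\varpi\le2^{-j}$.

By Lemma~\ref{eig}, for all $k,l\in[1/j,j]$ the problem in $\Omega^j$ has an eigenvalue $\mu_j\ge j$ with a real radial eigenfunction $\phi_j$, $\|\phi_j\|_{2,\Gamma^j}=1$. Let $C_j$ denote constants depending only on $j$ and $\Omega^j$. Lemma~\ref{eig}, \eqref{rel} and the boundary equation give
$$\mu_j+\|\phi_j\|_{H^1(\Omega^j)}+\|(\phi_j)_\nu\|_{2,\Gamma^j}+\|\Delta_\Gamma\phi_j\|_{2,\Gamma^j}\le C_j .$$
The trace operator $H^1(\Omega^j)\to L^2(\Gamma^j)$ is compact, so $\|\phi_j\|_{H^{-1}(\Omega^j)}\ge1/C_j$. On the flat part $\{1/2<s<1+\delta_j/2,\ x_N=0\}$ of $\Gamma^j$, $\phi_j$ is a function of $s$. Its $H^2$ norm there, and hence its $C^{1,1/2}$ norm, is at most $C_j$.

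\emph{Step 2: choice of $\delta=\delta_{j+1}$.} Whatever the later choices are, we extend $\phi_j$ to an element of the space $H$ of $\Omega$ by setting $\phi_j(x',x_N)=\phi_j(x',0)$ in $\Omega\setminus\Omega^j$. Consider the functionals on $H$
$$m_j=\mathfrak m(\cdot,\phi_j),\qquad e_j=\mu_j\mathfrak m(\cdot,\phi_j)+\mathfrak a(\cdot,\phi_j).$$
Testing with $H^1_0(\Omega^j)$ shows that $\|m_j\|\ge1/C_j$. We claim that $\|e_j\|\le C_j\delta^\alpha$ for some $\alpha=\alpha(N)>0$.

By averaging, it suffices to estimate $e_j(u)$ for radial $u$ of norm $1$. Let $\Sigma=\{1<s<1+\delta,\ x_N=0\}\subset\Gamma^j$, and let $\Sigma'\subset\Gamma$ be the graph of $\psi$ over $\Sigma$. The area of $\Sigma'$ and the volume of $\Omega\setminus\Omega^j$ are $O(\delta)$. On these sets $\phi_j$ and its gradient are bounded by $C_j$, so they contribute at most $C_j\delta^{1/2}$ to $e_j(u)$. Integrate by parts in $\Omega^j$ and on $\Gamma\setminus\Sigma'=\Gamma^j\setminus\Sigma$. By the eigenvalue equations, the rest of $e_j(u)$ equals
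$$-k\int_\Sigma(\phi_j)_\nu u-l\,|S^{N-2}|\,\Big[s^{N-2}\phi_j'\,u_{|\Gamma}\Big]_{s=1}^{s=1+\delta}.$$
Traces of $H^1(\Omega^j)$ lie in $L^q(\Gamma^j)$ for some $q>2$, so the first term is at most $C_j\delta^{1/2-1/q}$ in modulus. The boundary value of $u$ at $s=1$ is bounded, and it differs from the one at $s=1+\delta$ by $O(\delta^{1/2})$, because the profile of $\Sigma'$ has length $O(\delta)$. Since $\phi_j'$ is bounded in $C^{1/2}$, the second term is at most $C_j\delta^{1/2}$. This proves the claim. We choose $\delta_{j+1}$ so small that
$$\|e_j\|\le\|m_j\|/j\qquad\text{for all $k,l\in[1/j,j]$.}$$

\emph{Step 3: nonexistence.} Fix $k,l>0$ and consider only large $j$. Let $u$ be a weak solution. Then $y_j=m_j(u)$ has an absolutely continuous representative, with $y_j'=\mu_jy_j-e_j(u)$ and $y_j(0)=m_j(u_0)$. Hence, for a.e. $t\in(0,T)$ and all such $j$,
$$\frac{|m_j(u_0)|}{\|m_j\|}\le e^{-jt}\|u(t)\|_H+\frac1j\int_0^T\|u\|_H .$$
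So the sequence $j\,m_j(u_0)/\|m_j\|$ is bounded. The functionals $j\,m_j/\|m_j\|$ have norm $j$. By the Banach--Steinhaus theorem, this sequence is unbounded for all $u_0$ in a residual subset of $H$.
\end{proof}

\begin{rem}
For constant $k<0$, $\mathfrak m$ is a scalar product and $\mathfrak a$ is a closed nonnegative form on $H$. The problem is then solvable on the same domain for every $u_0\in H$. Thus Theorem~\ref{t3} is an effect of the reactive sign.
\end{rem}

\section{\bf Open problems and final remarks}

\noindent The following questions are not settled here.
\renewcommand{\labelenumi}{\bf \arabic{enumi}.}
\begin{enumerate}
\item We do not know whether $l\omega(l)$ converges for every Lipschitz domain. For polygons, Remark~\ref{corner} suggests a limit determined by the angles.
\item Theorem~\ref{t3} does not exclude well--posedness on particular non--Lipschitz domains. A geometric characterization of the admissible domains is missing.
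\item Eigenfunction expansions, the fourth problem in \cite[Section~6]{VV}, are not addressed. Section~\ref{s5} concerns only the rightmost part of the spectrum.
\end{enumerate}

\end{document}
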